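\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{Div}
\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\WW}{\mathcal W}
\newcommand{\sX}{\mathsf X}
\newcommand{\sB}{\mathsf B}
\newcommand{\bff}{\mathbf f}
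\newcommand{\bfg}{\mathbf g}
\newcommand{\bfu}{\mathbf u}
\numberwithin{equation}{section}
\title{Cyclic automorphism groups and cyclic subgroups of index two\\ in characteristic two: all orders and all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finite group with a cyclic subgroup of index at most two. We determine the ramification data of all actions of $H$ on curves in characteristic two, with no hypothesis relating $|H|$ to the genus $g$. The known classifications assume $|H|>4g+4$, or $|H|>2g-2$ when $H$ is cyclic. For groups of even order $|H|>2g-2$ we obtain fifteen infinite families and twenty-one sporadic cases, and we describe all the curves explicitly. For cyclic groups of even order we reach $|H|\ge g$. We also give a closed formula for the least genus $g\ge2$ in which a given $H$ of even order acts, and show that $H$ acts in every sufficiently large genus. A criterion without size hypothesis is proved in odd characteristic as well.
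\end{abstract}

\section{Introduction and main results}

Except in Section~\ref{sec:odd}, the ground field $K$ is algebraically closed of characteristic two. Curves are smooth, projective and irreducible. We consider a curve $\XX$ of genus $g$ and a finite group $H\le\Aut(\XX)$ having a cyclic subgroup $G$ of order $N$ and index at most two.

Such pairs have been classified when $H$ is large compared with $g\ge2$. Cyclic groups of order at least $2g+1$ were treated by Irokawa and Sasaki in characteristic zero \cite{IS}, by Dionigi, Giulietti and Timpanella in odd characteristic \cite{DGT1}, and by Timpanella in characteristic two \cite{Tim}. Kazemifard and Tafazolian then reached $N>2g-2$ in every characteristic \cite{KT}. For index two, the range $|H|>4g+4$ is settled in \cite{DGT2} in odd characteristic and in \cite{Tim} in characteristic two, where the only curves are
\[
 \XX_{k,M}:\quad y^k=x^M+x^{-M}.
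\]
The paper \cite{Tim} also finds the largest dihedral groups in each genus. Below these thresholds, Giulietti and Korchm\'aros studied $2$-groups of order greater than $2g-2$ without a fixed point, and constructed dihedral $2$-groups of order $4g-4$ \cite{GK}; see also \cite{Taf}.

Over the complex numbers no hypothesis on the order is needed. Harvey determined all ramification data of cyclic groups and the least genus of each of them \cite{Harvey}, and dihedral groups are treated in \cite{BCGG}. Our purpose is to remove the hypothesis in characteristic two, for all groups $H$ as above.

We denote by $C_n$ and $D_{2n}$ the cyclic and dihedral groups of orders $n$ and $2n$, with $D_2=C_2$ and $D_4=V_4=C_2\times C_2$. Write $N=2^am$ with $m$ odd, and let $S$ be a Sylow $2$-subgroup of $H$. Then
\begin{equation}\label{eq:H}
 H=C_k\times(C_M\rtimes S),\qquad m=kM,\qquad\gcd(k,M)=1,
\end{equation}
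where the elements of $S\setminus G$ invert $C_M$, and $M=1$ if $H=G$. Put
\[
 \WW=\XX/C_m,\qquad\YY=\XX/G,\qquad\ZZ=\XX/H,\qquad h=g(\ZZ).
\]

Let $Q_1,\dots,Q_r\in\ZZ$ be the branch points. The stabilizers over $Q_j$ are conjugate to a group $S_j\times C_{t_j}$, with $S_j\le S$ and $t_j\mid m$. If $|S_j\cap G|=2^c$, the \emph{break sequence} at $Q_j$ is $\bfu_j=(b_j;u_1,\dots,u_c)$. Here $b_j$ is the ramification break of $\YY\to\ZZ$ over $Q_j$, with $b_j=0$ when $S_j\le G$, and $u_1<\dots<u_c$ are the upper breaks of the cyclic cover $\WW\to\YY$ over $Q_j$. The \emph{ramification datum} consists of $h$ and the triples $(S_j,\bfu_j,t_j)$. It determines the genus:
\begin{equation}\label{eq:genus}
 \frac{2g-2}{|H|}=2h-2+\sum_{j=1}^r\Bigl(1+\frac{s_j}{|S_j|}-\frac1{|S_j|t_j}\Bigr),
 \qquad s_j=2^cb_j+\sum_{i=1}^c2^{i-1}u_i .
\end{equation}

Our first theorem holds in every genus. The word \emph{admissible} refers to the explicit numerical conditions of Definition~\ref{def:adm}, and $\Phi(S)$ is the Frattini subgroup.

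\begin{theorem}\label{thm:all}
Let $H$ be as in \eqref{eq:H} and let $h,r\ge0$. For $1\le j\le r$, take $S_j\le S$ and $t_j\mid m$ with $|S_j|t_j>1$, and a sequence $\bfu_j$. Put $k_j=\gcd(t_j,k)$. These form the ramification datum of a faithful action of $H$ on a curve if and only if the following conditions hold.
\begin{enumerate}
\item[\textup{(a)}] Each $\bfu_j$ is admissible for $(S_j,S_j\cap G)$, and $t_j\mid k$ whenever $S_j\not\le G$.
\item[\textup{(b)}] The index of $\Phi(S)S_1\cdots S_r$ in $S$ is at most $2^h$.
\item[\textup{(c)}] Each $k_j$ divides the least common multiple of the others. If $h=0$, then $\lcm(k_1,\dots,k_r)=k$.
\item[\textup{(d)}] If $2h+\sum_{b_j>0}(b_j+1)=2$, then $M$ divides $\lcm(t_1,\dots,t_r)$.
\end{enumerate}
\end{theorem}

In lists of data we write a wild branch point as $(b_j;u_1,\dots,u_c)_{t_j}$, or $(b_j)_{t_j}$ if $c=0$, and a tame one as $t_j$. The symbol $\wp$ denotes the Artin--Schreier--Witt operator. For cyclic groups, Theorem~\ref{thm:all} gives normal forms down to half the threshold of \cite{KT}.

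\begin{theorem}\label{thm:cyclic}
Let $H=G$ be cyclic of even order $N=2^am\ge g\ge2$. Then one of the following cases occurs.
\begin{enumerate}
\item[\textup{(I)}] $h=1$. The datum is $(0;1)_1$ and $g=N/2+1$, or it is $d,d$ and $g=N+1-N/d$. These occur for every even $N$ and every divisor $d>1$ of $m$.
\item[\textup{(II)}] $h=0$, $a\le3$, and $\XX$ is given by $y^m=f(z)$, $\wp(\mathbf w)=\bff(z)$. The vector $\bff$ appears below, with $\gamma_i\in K$, and at most $\rho$ points other than the poles of $\bff$ are zeros or poles of $f$.
\[
\begin{array}{lc}
\toprule
\bff&\rho\\
\midrule
z&4\\
z^3+\gamma_1z,\quad z+\gamma_1/z,\quad(z,\gamma_1z+\gamma_2z^3)&2\\
z^5+\gamma_1z^3+\gamma_2z,\quad z^3+\gamma_1z+\gamma_2/z&1\\
z+\gamma_1/z+\gamma_2/(z+\gamma_3),\quad(z,\gamma_1z+\gamma_2/z)&1\\
(z,\gamma_1z+\gamma_2z^3+\gamma_3z^5),\quad(z,\gamma_1z+\gamma_2z^3+\gamma_3/z)&0\\
(z,\gamma_1z,\gamma_2z+\gamma_3z^3)&0\\
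\bottomrule
\end{array}
\]
\end{enumerate}
In particular, if $8\mid N$, then \textup{(I)} holds unless $(N,g)=(8,7)$.
\end{theorem}

Formula \eqref{eq:genus} decides whether a given curve in (II) satisfies $N\ge g$. For index two we solve the conditions of Theorem~\ref{thm:all} completely in the range $N\ge g$, that is, $|H|>2g-2$.

\begin{theorem}\label{thm:index}
Let $[H:G]=2$ and $g\ge2$. Then $|H|>2g-2$ if and only if the group and its ramification datum appear in Table~\ref{tab:families} or Table~\ref{tab:sporadic}. Every entry with $g\ge2$ occurs, and the corresponding curves are those of Proposition~\ref{prop:equations}.
\end{theorem}

\begin{table}[htbp]
\centering\small
\caption{The infinite families. Here $k,M\ge1$ are odd and coprime, and $n=2^aM$. We have $h=0$ in rows 1--14 and $h=1$ in row 15.}\label{tab:families}
\begin{tabular}{rllll}
\toprule
&$H$&datum&$g$&condition\\
\midrule
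1&$C_k\times D_{2M}$&$(1)_k,\ kM$&$M(k-1)/2$&\\
2&$C_k\times D_{2M}$&$(1)_1,\ kd,\ kd'$&$kM+1-M/d-M/d'$&$\lcm(d,d')=M$\\
3&$C_3\times D_{2M}$&$(1)_3,\ 3,\ d$&$3M+1-3M/d$&$d\in\{M,3M\}$\\
4&$C_k\times D_{4M}$&$(1;1)_k,\ kM$&$M(3k-1)/2-1$&\\
5&$C_k\times D_{4M}$&$(1)_k,\ (0;1)_{kM}$&$M(2k-1)$&\\
6&$D_{4M}$&$(1)_1,\ (0;1)_1,\ M$&$2M-1$&\\
7&$D_{4M}$&$(1;1)_1,\ (0;1)_M$&$2M$&\\
8&$C_M\rtimes C_4$&$(1;3)_1,\ M$&$2M-1$&\\
9&$C_M\rtimes Q_8$&$(1;1,2)_1,\ M$&$4M-3$&\\
10&$D_{2M}$&$(3)_1,\ d$&$M+1-M/d$&$d\mid M$\\
11&$D_{4M}$&$(3;1)_1$&$M+1$&\\
12&$C_k\times D_{2n}$&$(1)_k,\ (1)_k$&$n(k-1)+1$&\\
13&$D_{2n}$&$(1)_1,\ (1)_1,\ d$&$n+1-n/d$&$d\mid M$\\
14&$D_{2n}$&$(1;1)_1,\ (1)_1$&$n/2+1$&$n$ even\\
15&$C_k\times(C_M\rtimes C_{2^{a+1}})$&$M$&$2^ak(M-1)+1$&\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering\small
\caption{The twenty-one sporadic cases, all with $h=0$.}\label{tab:sporadic}
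\begin{tabular}{llll}
\toprule
$S$&$(k,M)$&datum&$g$\\
\midrule
$C_2$&$(5,3),\ (7,3)$&$(1)_k,\ 3,\ k$&$14,\ 21$\\
$C_2$&$(15,1)$&$(1)_{15},\ 3,\ 5$&$15$\\
$V_4$&$(3,1),\ (1,3)$&$(1;1)_1,\ 3,\ 3$&$6$\\
$V_4$&$(1,15)$&$(1;1)_1,\ 3,\ 5$&$30$\\
$C_4$&$(3,1)$&$(1;3)_3,\ 3$&$6$\\
$C_4,\ V_4$&$(1,1)$&$(1;5)_1$&$2$\\
$Q_8$&$(3,1),\ (5,1),\ (7,1)$&$(1;1,2)_k,\ k$&$10,\ 19,\ 28$\\
$C_4\times C_2,\ D_8,\ Q_8$&$(1,1)$&$(1;1,3)_1$&$2$\\
$C_4\times C_2,\ D_8,\ Q_8$&$(1,1)$&$(1;1,5)_1$&$4$\\
$C_4\times C_2,\ D_8,\ Q_8$&$(1,3)$&$(1;1,3)_1,\ 3$&$12$\\
\bottomrule
\end{tabular}
\end{table}

Row 1 is the family $\XX_{k,M}$. Rows 4 and 5 with $k=1$ are the extremal dihedral curves of \cite[Theorem~1.4]{Tim}. The entries with $H$ cyclic are covered by \cite{Tim,KT}, and the dihedral curves of \cite{GK} lie in row 14. The tables show that no further infinite family appears between the bounds $4g+4$ and $4g-4$.

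\begin{corollary}\label{cor:gap}
If $[H:G]=2$, $g\ge2$ and $|H|>4g-4$, then the action belongs to row 1, or to row 4 or 5 with $k=1$, with exactly seven exceptions: $C_6$, $D_6$, $C_4\times C_2$, $D_8$, $Q_8$ in genus two, $C_6\times C_2$ in genus three, and $D_{30}$ in genus eight.
\end{corollary}

Finally, we replace the uniform bound $|H|\le6g$ of \cite{Tim} by the optimal bound for each group. Let $g_0(H)$ be the least genus $g\ge2$ of a curve on which $H$ acts faithfully.

\begin{theorem}\label{thm:min}
Let $H$ be as in \eqref{eq:H}, of even order. Then $H$ acts faithfully in every sufficiently large genus, and $g_0(H)$ is as follows, where $\ell$ is the least prime factor of $M$.
\[
\begin{array}{ll}
\toprule
\text{case}&g_0(H)\\
\midrule
S=C_2,\ k>1&M(k-1)/2\\
S=C_2,\ k=1<M,\text{ and }M=\ell\text{ or }\ell^2\mid M&M-M/\ell\\
S=C_2,\ k=1<M,\text{ otherwise}&M+1-M/\ell-\ell\\
S=V_4&M(3k-1)/2-1\\
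S\text{ cyclic},\ |S|\ge4,\ M>1&1+|H|(M-1)/(2M)\\
S\text{ dihedral},\ |S|\ge8,\ k=1&1+|H|/4\\
S\text{ dihedral},\ |S|\ge8,\ k>1&1+|H|(k-1)/(2k)\\
S=Q_8&M(9k-1)/2-3\\
S\text{ quaternion},\ |S|\ge16&1+|H|\\
\text{all other cases}&1+|H|/2\\
\bottomrule
\end{array}
\]
There are nine exceptions: $g_0=2$ for $C_4$, $V_4$, $C_6$, $C_4\times C_2$, $D_8$, $Q_8$; and $g_0=6,12,14$ for $C_{12}$, $C_4\times D_6$, $Q_{16}$, respectively.
\end{theorem}

We split the cover $\XX\to\ZZ$ into an $S$-cover and two Kummer covers. For the $S$-cover we use the local-to-global principle of Harbater and Katz \cite{Harbater,Katz}. Condition (c) is Harvey's, and for cyclic $H$ Theorem~\ref{thm:all} just combines these ingredients with Schmid's description of the breaks \cite{Schmid}. The local computation in Section~\ref{sec:local} serves as a tool, and we claim no novelty for it. Groups of order eight are treated by Weaver \cite{Weaver} and Elder \cite{Elder}, and the filtrations of dihedral, quaternion and semidihedral groups are studied in \cite{CGH}. We prove in full the form that we need. The enumeration in Section~\ref{sec:large} uses the normalized Riemann--Hurwitz formula in the same way as \cite{Tim,KT}.

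\section{Preliminaries}

We refer to \cite[Chapters IV and VI]{Serre} for ramification theory.

The group $S$ acts on the normal subgroup $C_m$ through $S/(S\cap G)$, hence as $\pm1$ on each Sylow subgroup of $C_m$. This gives \eqref{eq:H}. A point stabilizer has a normal Sylow $2$-subgroup, and its intersection with $C_m$ is normal too, so it is their direct product. By the conductor--discriminant formula and transitivity, $\WW\to\ZZ$ has different exponent $|S_j|-1+s_j$ over $Q_j$. Since $\XX\to\WW$ is tame, \eqref{eq:genus} follows. We abbreviate it as
\begin{equation}\label{eq:mu}
 \mu=\frac{2g-2}{|H|}=2h-2+\sum_j\delta_j .
\end{equation}
At a tame point $\delta_j\ge2/3$, and at a wild point $\delta_j\ge1+(s_j-1)/|S_j|\ge1$.

For a field $E$ of characteristic two, let $\Gamma_E$ be its absolute Galois group and $\sX(E)$ the group of continuous characters $\Gamma_E\to\mathbb Q_2/\mathbb Z_2$. A Witt vector $\bff=(f_1,\dots,f_c)$ defines, through $\wp(\mathbf w)=\bff$, a character $\langle\bff\rangle$ killed by $2^c$, and every such character arises in this way. We have $\langle0,f_1,\dots,f_c\rangle=\langle\bff\rangle$ and $2\langle\bff\rangle=\langle f_1,\dots,f_{c-1}\rangle$.

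Let $L=F(x)$, with $x^2+x=\alpha$, be a quadratic extension with automorphism $\tau$, and put $\varepsilon=\langle\alpha\rangle\in\sX(F)$. Inclusion and trace of Witt vectors induce $\res\colon\sX(F)\to\sX(L)$ and $\cores\colon\sX(L)\to\sX(F)$. The kernel of $\res$ is $\{0,\varepsilon\}$, and its image consists of the $\tau$-invariant characters. Also $\res\circ\cores=1+\tau$ and $\cores\circ\res=2$. Put
\[
 \sB=\{\res\eta:\ \eta\in\sX(F),\ 2\eta=0\}.
\]

Let $\chi\in\sX(L)$ have order $2^c>1$, and put $\chi_1=2^{c-1}\chi$. Suppose that the field cut out by $\chi$ is Galois over $F$ with group $I$, and let $I_0$ be its group over $L$. Then $I$ is of one of the following types \cite[Satz I.14.9]{Huppert}:
\begin{equation}\label{eq:types}
\begin{array}{ll@{\qquad}ll}
\text{abelian:}&\tau\chi=\chi,&\text{modular }(c\ge3)\text{:}&\tau\chi=\chi+\chi_1,\\
\text{dihedral }(c\ge2)\text{:}&\cores\chi=0,&\text{semidihedral }(c\ge3)\text{:}&\tau\chi=-\chi+\chi_1,\\
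\text{quaternion }(c\ge2)\text{:}&\cores\chi=\varepsilon.&&
\end{array}
\end{equation}
The conditions on $\cores\chi$ come from the transfer formula $(\cores\chi)(\sigma)=\chi(\sigma^2)$ for $\sigma\in\Gamma_F\setminus\Gamma_L$. Conversely, each relation in \eqref{eq:types} gives a Galois extension of $F$ of the stated type. The group $I$ is noncyclic exactly when $I/I_0^2\cong V_4$, that is, when $\chi_1\in\sB$; this is also equivalent to $\cores\chi_1=0$. The isomorphism class of $I$ determines that of the pair $(I,I_0)$.

Now let $E=K((\pi))$. For functions, differentials and Witt vectors put
\[
 \|f\|=\Bigl\|f\,\frac{d\pi}\pi\Bigr\|=-\ord f,\qquad
 \|\bff\|=\max_i2^{c-i}\|f_i\|,\qquad
 \partial\bff=\sum_if_i^{\,2^{c-i}-1}df_i .
\]
The \emph{conductor} $\sw\chi$ is the largest upper break of $\chi$, with $\sw0=0$. We use the following facts \cite{Schmid,Brylinski,Kato}.
\begin{itemize}
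\item The vectors with $\|\bff\|\le n$ form a group, $\partial$ is additive, and $\|\partial\bff\|\le\|\bff\|$.
\item The conductor of $\chi\ne0$ is the least $\|\bff\|$ with $\langle\bff\rangle=\chi$. The minimum is attained by any $\bff$ whose nonzero entries have poles of odd order.
\item We have $\sw(2\chi)\le\frac12\sw\chi$, with equality if $\sw\chi$ is even. Every character of conductor $w$ has a half of conductor $2w$.
\end{itemize}
The next lemma is a convenient form of Kato's refined Swan conductor \cite{Kato}.

\begin{lemma}\label{lem:witt}
Let $n>0$ be real and $\|\bff\|\le2n$. If $\|\partial\bff\|>n$, then $\sw\langle\bff\rangle=\|\partial\bff\|$. Otherwise $\sw\langle\bff\rangle\le n$.
\end{lemma}
\begin{proof}
Subtract polar monomials from the entries of $\bff$, one position after another. Modulo a vector with integral entries, this writes $\bff$ as a sum of vectors having a single nonzero entry $\gamma\pi^{-l}$, in position $i$. Here $0<2^{c-i}l\le2n$, and each pair $(i,l)$ occurs at most once. A term with $l$ even is killed by $\partial$. Its character is unchanged when the entry is replaced by its square root, so its conductor is at most $n$. For a term with $l$ odd, the conductor and $\|\partial(\cdot)\|$ both equal $2^{c-i}l$, and these numbers are pairwise distinct.
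\end{proof}

Let $\sX_n$ be the group of characters of conductor at most $n$. By the lemma, for an integer $n\ge1$ we have an isomorphism
\begin{equation}\label{eq:gr}
 \sX_n/\sX_{n-1}\cong K,
\end{equation}
which sends $\langle\bff\rangle$, with $\|\bff\|\le n$, to the coefficient of $\pi^{-n}d\pi/\pi$ in $\partial\bff$.

We end with the local-to-global principle of \cite{Harbater,Katz}, in a version which gives connected covers.

\begin{lemma}\label{lem:global}
Let $\ZZ$ be an ordinary curve of genus $h$, and let $F_1,\dots,F_r$ be the completions of $K(\ZZ)$ at distinct points $Q_1,\dots,Q_r$. Let $S$ be a $2$-group and let $\varphi_j\colon\Gamma_{F_j}\to S$ have image $S_j$. If condition \textup{(b)} of Theorem~\ref{thm:all} holds, there is a connected $S$-cover of $\ZZ$, unramified outside the $Q_j$, which induces every $\varphi_j$.
\end{lemma}
\begin{proof}
After adding a point with trivial $\varphi_j$, we may assume that $U=\ZZ\setminus\{Q_1,\dots,Q_r\}$ is affine. The Artin--Schreier sequence gives $H^2(\ZZ,\FF_2)=H^2(U,\FF_2)=0$. Hence $H^2(\pi_1(U),\FF_2)=0$, and the map
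\begin{equation}\label{eq:onto}
 H^1(U,\FF_2)\longrightarrow\textstyle\bigoplus_jH^1(F_j,\FF_2)
\end{equation}
is surjective. Write $S/\Phi(S)=A\oplus A'$, where $A$ is spanned by the images of the $S_j$. By \eqref{eq:onto}, some homomorphism $\pi_1(U)\to A$ induces all the $\varphi_j$ modulo $\Phi(S)$. Since $\dim A'\le h$, there is a surjection $\pi_1(\ZZ)\to A'$. The sum of these two maps has the required local restrictions. It is surjective, because its image contains $A$ and projects onto $A'$.

The group $S$ is obtained from $S/\Phi(S)$ by successive central extensions by $C_2$. At each step a lift exists, since $H^2(\pi_1(U),\FF_2)=0$. On $\Gamma_{F_j}$ it differs from the prescribed map by a character with values in $C_2$, and \eqref{eq:onto} lets us correct all these differences at once. The resulting map to $S$ is surjective modulo $\Phi(S)$, hence surjective.
\end{proof}

\section{Wild stabilizers}\label{sec:local}

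For an odd integer $b\ge1$, let $B$ be the set of odd integers $n\ge1$ such that $n\le b$ or $n\equiv b\pmod4$. Put
\begin{gather*}
 [n]=\{n\}\cup\{l\in B:l>n\},\qquad
 \Lambda(u)=\{u+b\}\cup\{l\text{ odd}:u+b<l<2u+b\},\\
 \theta(u)=\begin{cases}\max(2u,4u-b),&u<b,\\2u+b,&u\ge b,\end{cases}
 \qquad
 \Theta(u)=\begin{cases}[\theta(u)]\cup\{3b\},&u<b,\\ {[\theta(u)]},&u\ge b.\end{cases}
\end{gather*}

\begin{definition}\label{def:adm}
Let $I_0\cong C_{2^c}$ have index at most two in $I$, and consider a sequence $(b;u_1,\dots,u_c)$ with all $u_i\ge1$. If $I=I_0$, it is \emph{admissible} when $b=0$, $u_1$ is odd, and each $u_{i+1}$ is either $2u_i$ or a larger odd number.

If $I\ne I_0$, it is \emph{admissible} when $b$ is odd and, for $c\ge1$, the following holds. We have $u_1\in[3b]$ if $I$ is cyclic and $u_1\in B$ otherwise, and:
\begin{enumerate}
\item if $I$ is abelian, $u_{i+1}\in\Theta(u_i)$ for $i<c$;
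\item if $I$ is dihedral, semidihedral or quaternion, and $I\ne Q_8$, then $u_{i+1}\in[2u_i+b]$ for $i<c$;
\item if $I=Q_8$, either $u_2\in[2\max(u_1,b)+b]$, or $u_1=b$ and $u_2\in\Lambda(b)$;
\item if $I$ is modular, $u_{i+1}\in\Theta(u_i)$ for $i<c-1$, and one of the following holds:
\begin{itemize}
\item $u_c\in[\max(\theta(u_{c-1}),2u_1+b)]$;
\item $u_{c-1}<b$ and $u_c=3b$;
\item $2u_{c-1}=u_1+b$ and $u_c\in\Lambda(u_1)$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:local}
A sequence is the break sequence, relative to $I_0$, of a Galois extension of $F=K((\pi))$ with group $I$ if and only if it is admissible for $(I,I_0)$.
\end{proposition}

The case $I=I_0$ is Schmid's theorem \cite{Schmid}, and $c=0$ is Artin--Schreier theory. For the other cases let $L=F(x)$, where $x^2+x=\alpha$ and $\|\alpha\|_F=b$ is odd. We must find the conductors $u_i=\sw(2^{c-i}\chi)$ of the characters $\chi\in\sX(L)$ of each type in \eqref{eq:types}. We have $\|x\|_L=b$, and $\|\omega\|_L=2\|\omega\|_F-b$ for a differential $\omega$ of $F$.

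The formula for the conductor of an induced representation gives
\begin{equation}\label{eq:res}
 \sw(\res\psi)+b=\sw\psi+\sw(\psi+\varepsilon)\qquad(\psi\in\sX(F)).
\end{equation}
Thus $\sw(\res\psi)=\max(w,2w-b)$, where $w$ is the smaller conductor on the right. In particular, $B$ is the set of conductors of the nonzero elements of $\sB$; for the value $b$, take $\langle\gamma\alpha\rangle$ with $\gamma\in K\setminus\FF_2$. Consequently,
\begin{equation}\label{eq:coset}
 \text{if $0<\sw\chi=n\notin B$, the conductors occurring in $\chi+\sB$ form the set $[n]$.}
\end{equation}

For $\eta=\langle\beta\rangle\in\sX(F)$, with $\|\beta\|_F$ odd and positive, put $\lambda_\eta=\langle\beta x\rangle\in\sX(L)$. This character has order two, and
\begin{equation}\label{eq:lambda}
 \cores\lambda_\eta=\eta,\qquad(\tau-1)\lambda_\eta=\res\eta,\qquad\sw\lambda_\eta=2\sw\eta+b\notin B.
\end{equation}

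\begin{lemma}\label{lem:tau}
Let $\chi\in\sX(L)$ have conductor $n>0$.
\begin{enumerate}
\item We have $\sw((\tau-1)\chi)\le\max(0,n-b)$. If $n>b$ is even, $\tau-1$ induces a bijection $\sX_n/\sX_{n-1}\to\sX_{n-b}/\sX_{n-b-1}$.
\item If $\cores\chi=0$, then $n$ is odd and $\chi=(\tau-1)\xi$ for some $\xi$ of conductor $n+b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi=\langle\bff\rangle$ with $\|\bff\|_L=n$. For $f\in L$ we have $\tau f=f(1+e)$ with $\ord_Le\ge b$. The Teichm\"uller vectors of $1+e$ and $1$ differ by a vector whose entries have order at least $b$. Writing $\bff$ as a sum of shifted Teichm\"uller vectors, we get $\|\tau\bff-\bff\|_L\le n-b$.

Write a differential of $L$ as $\omega=(f_0+f_1x)\,d\pi/\pi$, with $f_0,f_1\in F$. On the two summands, $\|\cdot\|_L$ takes the odd value $2\|f_0\|_F-b$ and the even value $2\|f_1\|_F$. Moreover $\tau\omega+\omega=f_1\,d\pi/\pi$. So, if $\|\omega\|_L=n$ is even, then
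\[
 \|\tau\omega+\omega\|_F=n/2,\qquad\|\tau\omega+\omega\|_L=n-b.
\]
Under \eqref{eq:gr}, the map in (1) is therefore a nonzero linear map $K\to K$. This proves (1).

If $n$ is even, the vector $\bff+\tau\bff$ over $F$ satisfies $\|\bff+\tau\bff\|_F\le n/2$ and $\|\partial(\bff+\tau\bff)\|_F=n/2$. Then $\cores\chi\ne0$ by Lemma~\ref{lem:witt}. Thus $n$ is odd in (2). By (1), there is $\xi$ of conductor $n+b$ such that $\chi-(\tau-1)\xi$ has conductor less than $n$. This difference is again killed by $\cores$, and induction on $n$ proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
If $I$ is noncyclic, $\chi_1$ is a nonzero element of $\sB$. If $I$ is cyclic, $\chi_1=\res\psi$ with $2\psi=\varepsilon$. The latter characters form a coset of $\sB$, and choosing $\sw\psi=2b$ gives an element of conductor $3b\notin B$. This yields the stated values of $u_1$.

\emph{Abelian groups.} Let $\res\psi$ have conductor $u>0$. Its $\tau$-invariant halves are the restrictions of the halves of $\psi$ and of $\psi+\varepsilon$, so they form two cosets of $\sB$. By \eqref{eq:res}, the conductors of $\psi$ and $\psi+\varepsilon$ are $u$ and $b$, in some order, if $u<b$. Both equal $(u+b)/2$ if $u\ge b$. A character of conductor $w$ has a half of conductor $2w$, whose restriction has conductor $\max(2w,4w-b)\notin B$. Hence the two cosets have representatives of conductors
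\begin{equation}\label{eq:two}
 \theta(u),\ 3b\quad(u<b),\qquad\qquad\theta(u),\ \theta(u)\quad(u\ge b).
\end{equation}
Now \eqref{eq:coset} gives case (1) of the definition.

\emph{Dihedral groups.} Let $\cores\chi=0$, $n=\sw\chi$ and $u=\sw(2\chi)>0$. Write $\chi=(\tau-1)\xi$ with $\sw\xi=n+b$. This number is even, so $\sw(2\xi)=(n+b)/2$. Lemma~\ref{lem:tau}(1) gives $u\le(n+b)/2-b$, with equality if $(n+b)/2$ is even. If $(n+b)/2$ is odd, then $n\equiv b\pmod 4$. In both cases $n\in[2u+b]$.

Conversely, let $\cores\chi'=0$ and $\sw\chi'=u>0$. Write $\chi'=(\tau-1)\xi'$ with $\sw\xi'=u+b$, and take a half $\xi$ of $\xi'$ of conductor $2u+2b$. Then $(\tau-1)\xi$ is a half of $\chi'$ of conductor $2u+b\notin B$, and it is killed by $\cores$. Adding elements of $\sB$ gives every value in $[2u+b]$.

\emph{Quaternion and semidihedral groups with $c\ge3$.} Let $\chi$ be dihedral, and let $\eta$ be a nonzero character of $I/I_0^2\cong V_4$. By \eqref{eq:res}, $\sw\eta\le\max(u_1,b)$, and so
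\[
 \sw\lambda_\eta<4u_1+3b\le u_c.
\]
Thus $\chi+\lambda_\eta$ has the same break sequence as $\chi$. It is quaternion if $\eta=\varepsilon$ and semidihedral otherwise. Every quaternion or semidihedral character $\chi'$ arises in this way, with $\eta=\cores\chi'$. This completes case (2).

\emph{The group $Q_8$ and the modular groups.} Put $n_0=2u_1+b$. The quaternion halves of $\chi_1$ form the coset $\chi'+\lambda_\varepsilon+\sB$, where $\chi'$ is a dihedral half of conductor $n_0$. Since $\sw\lambda_\varepsilon=3b$, case (3) follows from \eqref{eq:coset} unless $u_1=b$.

If $\chi$ is modular, $2\chi$ is of noncyclic abelian type. Choose $\eta$ of least conductor with $\res\eta=\chi_1$. The modular characters with a given double $2\chi$ are the sums of $\lambda_\eta$ and a $\tau$-invariant half of $2\chi$. If $u_{c-1}\ge b$, then $\sw\lambda_\eta\le n_0<\theta(u_{c-1})$. If $u_{c-1}<b$, then $\sw\lambda_\eta=n_0<3b$. By \eqref{eq:two} and \eqref{eq:coset}, case (4) follows unless $\theta(u_{c-1})=n_0$, which means $2u_{c-1}=u_1+b$. Even then, the second coset in \eqref{eq:two} contributes exactly $[3b]$.

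For both groups it remains to treat $2u_{c-1}=u_1+b$, and a coset of $\sB$ containing an element of conductor at most $n_0$. For $\chi$ in this coset, $u_c\in[n_0]$ or $u_c<n_0$. Since $(\tau-1)\chi=\chi_1$, Lemma~\ref{lem:tau}(1) gives $u_c\ge u_1+b$, with equality if $u_c$ is even. Hence $u_c\in[n_0]\cup\Lambda(u_1)$.

To realize these values we choose $L$ suitably. It is enough to obtain $u_1+b$ and the numbers $n_0-4j>u_1+b$ with $j\ge0$, because the other values lie in $[u_1+b]$. Let $C=0$, or $C=\gamma\pi^j$ with $\gamma\in K\setminus\FF_4$.

For $Q_8$, take $\|\beta\|_F=b$, $\alpha=(\zeta+C)^2\beta$ with $\zeta^2+\zeta=1$, and $\bff=(\beta,(\alpha+\beta)x)$. Then $u_1=b$ and $\cores\langle\bff\rangle=\varepsilon$. Since $dx=d\alpha$,
\[
 \partial\bff=\bigl((C+C^2)^2\beta+(1+\zeta+C)^2x\bigr)\,d\beta .
\]

For a modular group, $u_{c-1}<b$. Take $\bfg=(\beta,\dots)$ of length $c$ over $F$, with upper breaks $u_1,\dots,u_{c-1},2u_{c-1}$, and with $\|\beta\|_F=u_1$ and $\|\bfg\|_F=u_1+b$. Write $\partial\bfg=(A^2+R^2\beta)\,d\beta$ with $A,R\in F$. As $\|\partial\bfg\|_F=u_1+b$ is even, comparison of parities gives $\|R^2\beta\|_F=b$ and $\|A^2\beta\|_F<u_1+b$. After adding $A^2\beta$ to the last entry of $\bfg$, we may assume $A=0$. Put $\alpha=(1+C)^2R^2\beta$ and $\bff=\bfg+(0,\dots,0,\beta x)$. By \eqref{eq:res} and \eqref{eq:lambda}, the character $\langle\bff\rangle$ is modular with first breaks $u_1,\dots,u_{c-1}$, and
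\[
 \partial\bff=(C^2R^2\beta+x)\,d\beta .
\]

In both constructions $\|\bff\|_L\le2(u_1+b)$. On the term of $\partial\bff$ containing $x$, the value of $\|\cdot\|_L$ is $2u_1\le u_1+b$. The other term vanishes if $C=0$ and has value $n_0-4j$ otherwise. Lemma~\ref{lem:witt} with $n=u_1+b$, together with $u_c\ge u_1+b$, gives the required conductors.
\end{proof}

\begin{lemma}\label{lem:small}
The admissible sequences with $b>0$ and $s=2^cb+\sum2^{i-1}u_i\le2|I|$ are the following.
\[
\begin{array}{lll}
\toprule
I&\text{sequences}&s\\
\midrule
C_2&(1),\ (3)&1,\ 3\\
V_4&(1;1),\ (1;5),\ (3;1)&3,\ 7,\ 7\\
C_4&(1;3),\ (1;5)&5,\ 7\\
Q_8&(1;1,2)&9\\
C_4\times C_2,\ D_8,\ Q_8&(1;1,3),\ (1;1,5)&11,\ 15\\
\bottomrule
\end{array}
\]
A wild branch point has $\delta_j\ge2$ unless its sequence is $(1)$, $(0;1)$ or $(1;1)$.
\end{lemma}
\begin{proof}
The bound $s\le2^{c+2}$ gives $b\le3$. If $b=3$, then $\sum2^{i-1}u_i\le2^c$, so $c=0$ or $c=u_1=1$. If $b=1$, then $B=\{1,5,9,\dots\}$ and $\sum2^{i-1}u_i\le3\cdot2^c$. Apart from $(1;1,2)$ we have $u_{i+1}\ge2u_i+1$, hence $u_c\ge2^c-1$ and $c\le2$. The list now follows from the definition. Finally, $\delta_j<2$ requires $s_j\le|S_j|$, and for $b=0$ we have $s\ge(4^c-1)/3$.
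\end{proof}

\section{Groups with a cyclic subgroup of index at most two}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\tau$ generate the group of $\YY\to\ZZ$. By \eqref{eq:H} and Kummer theory,
\begin{equation}\label{eq:model}
 K(\XX)=K(\WW)(y_1,y_2),\qquad y_1^k=f_1\in K(\ZZ),\qquad y_2^M=f_2\in K(\YY).
\end{equation}
Here $f_1$ has order $k$ modulo $k$th powers, $f_2$ has order $M$ modulo $M$th powers, and $f_2\cdot\tau f_2$ is an $M$th power. Conversely, take a connected $S$-cover $\WW\to\ZZ$, put $\YY=\WW/(S\cap G)$, and take such functions $f_1,f_2$. The three resulting extensions of $K(\YY)$ have pairwise coprime degrees and are Galois over $K(\ZZ)$. Their compositum has group $H$. The cover $\WW$ determines $S_j$ and $\bfu_j$, while $f_1$ determines $k_j$ and $f_2$ determines $M_j=\gcd(t_j,M)$. We treat these three choices in turn.

The sequences $\bfu_j$ are admissible by Proposition~\ref{prop:local}. The elementary abelian group $S/\Phi(S)S_1\cdots S_r$ is the group of an unramified cover of $\ZZ$. Its rank is therefore at most the $2$-rank of $\ZZ$, which gives (b). Conversely, if the $\bfu_j$ are admissible and (b) holds, Proposition~\ref{prop:local} and Lemma~\ref{lem:global} produce $\WW$ over any ordinary curve $\ZZ$ of genus $h$.

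For a curve $\mathcal C$ and an odd integer $n$ there is an exact sequence
\begin{equation}\label{eq:kummer}
 0\to\Jac(\mathcal C)[n]\to K(\mathcal C)^*/K(\mathcal C)^{*n}\to\Div(\mathcal C)/n\xrightarrow{\ \deg\ }\mathbb Z/n\to0 .
\end{equation}
The ramification index of $y^n=f$ at $P$ is the order of $\ord_Pf$ in $\mathbb Z/n$.

For $f_1$ we thus need elements of $\mathbb Z/k$ of orders $k_j$ with sum zero. In a cyclic group of odd prime power order, nontrivial elements of prescribed orders can be chosen with sum zero exactly when the largest order occurs at least twice. Applied to each prime, this is the first part of (c). If $h=0$, the class of $f_1$ has order $\lcm(k_1,\dots,k_r)$, which gives the second part. If $h>0$, then $\Jac(\ZZ)[k]$ is free of positive rank over $\mathbb Z/k$. Each of its cosets then contains a class of order $k$, and there is no further condition.

For $f_2$ we may assume $M>1$, so that $\tau\ne1$. Since $M$ is odd, \eqref{eq:kummer} for $\YY$ stays exact on the parts where $\tau$ acts as $-1$:
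\[
 0\to\Jac(\YY)[M]^-\to(K(\YY)^*/K(\YY)^{*M})^-\to(\Div(\YY)/M)^-\to0 .
\]
An element of the last group has coefficient zero at the fixed points of $\tau$, and arbitrary opposite coefficients on every other orbit. Hence $M_j=1$ if $S_j\not\le G$, as stated in (a), and the remaining $M_j$ can be prescribed freely. The first group is free over $\mathbb Z/M$ of rank
\[
 2g(\YY)-2h=2h-2+\sum_{b_j>0}(b_j+1).
\]
If this rank is positive, $f_2$ can be chosen of order $M$. If it is zero, $f_2$ has order $\lcm(M_1,\dots,M_r)$. This is condition (d).
\end{proof}

\section{Large groups}\label{sec:large}

In this section and the next, (a)--(d) are the conditions of Theorem~\ref{thm:all}.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
The hypothesis says $0<\mu<2$, so $h\le1$. Here $k=m$ and all $b_j$ vanish.

Let $h=1$, so that $\sum\delta_j<2$ and $1\le r\le2$. If $r=1$, then $t_1=1$ by (c), and Lemma~\ref{lem:small} leaves only $(0;1)_1$. If $r=2$, then $t_1=t_2=d$ by (c). One point is tame, so $d\ge3$. If the other were wild, the sum would be at least $4/3+2/3=2$. This gives (I), and both data satisfy (a)--(d).

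Let $h=0$, so that $\sum\delta_j<4$. A wild point has $s_j\le3|S_j|$. Its upper breaks, and the resulting lower bound for $\delta_j$, are among the following:
\[
\begin{array}{c|ccccccc}
(u_i)&(1)&(3)&(5)&(1,2)&(1,3)&(1,5)&(1,2,4)\\\hline
\delta_j\ge&1&2&3&2&5/2&7/2&7/2
\end{array}
\]
By (b), some $S_j$ equals $S$, so $a\le3$. Put such a point at infinity, choosing one with the largest conductor. Normalize the entries of $\bff$ to be sums of polar terms of odd order, and apply an affine change of $z$. The collections of wild points whose bounds add up to less than four then give the listed vectors. Each tame point contributes at least $2/3$, which gives $\rho$. If $a=3$, there is only one branch point. Then $m=1$ by (c), and $g=7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We list the solutions of (a)--(d) with $0<\mu<1$. Clearly $h\le1$. If $h=1$, there is a single branch point, and it is tame. By (b), $S$ is cyclic, and (c) and (d) give $t_1=M$. This is row 15.

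Let $h=0$. Then $\sum\delta_j<3$, and the $S_j$ generate $S$ by (b). There are one or two wild points.

\emph{Two wild points.} Both have $\delta_j<2$, so their sequences are among $(1)$, $(0;1)$ and $(1;1)$. The first two give $\delta_j=\frac32-\frac1{2t_j}$, and the last gives $\delta_j=\frac74-\frac1{4t_j}$. The group $S$ is generated by involutions, so $H=C_k\times D_{2n}$. Some $S_j$ is not contained in $G$; call it $S_1$. If $\bfu_2=(0;1)$, then $S=V_4$ and (d) applies.

Suppose that $(1;1)$ occurs, say at $Q_1$. Since $\delta_1\ge3/2$, it occurs only once, and there is no tame point. By (a) and (c), $t_1=k$ and $t_2=kd$ with $d\mid M$. The inequality $\mu<1$ reads $1/k+2/(kd)>1$, that is, $k=1$. We obtain rows 7 and 14.

Suppose that $(1;1)$ does not occur. If there is no tame point, then $k_1=k_2=k$, and we obtain rows 5 and 12. Otherwise there is exactly one, and $\mu<1$ reads
\[
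 \frac1{2t_1}+\frac1{2t_2}+\frac1{t_3}>1 .
\]
This holds only for $t_1=t_2=1$. Then $k=1$ by (c), and we obtain rows 6 and 13.

\emph{One wild point and at most one tame point.} Now $S_1=S$. Put $q=|S|$ and $s=s_1$. As $\delta_1<3$, the sequence is in Lemma~\ref{lem:small}. By (a) and (c), $t_1=k$ and the tame point has index $kd$ with $d\mid M$; the value $kd=1$ stands for its absence. By (d), $d=M$ when $b_1=1$. We have
\begin{equation}\label{eq:onewild}
 \mu=\frac sq-\frac1{qk}-\frac1{kd},\qquad\text{so}\qquad\mu<1\iff d\bigl((s-q)k-1\bigr)<q .
\end{equation}
The solutions are as follows.
\begin{itemize}
\item If $s<q$, there is no restriction. These are rows 1 and 4.
\item If $s=q+1$, the condition is $d(k-1)<q$. For $k=1$ we obtain rows 10, 8 and 9. For $k>1$, since $\gcd(k,d)=1$, we obtain $d=1$ and $(q,k)=(4,3),(8,3),(8,5),(8,7)$.
\item If $(q,s)=(4,7)$ or $(8,15)$, then $k=d=1$. The sequence $(3;1)$ gives row 11, and for the others $M=1$.
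\item If $(q,s)=(8,11)$, then $k=1$ and $M\in\{1,3\}$.
\end{itemize}
The solutions not assigned to a row are entries of Table~\ref{tab:sporadic}.

\emph{One wild point and at least two tame points.} There are exactly two, of indices $t_2\le t_3$, and $\delta_1<5/3$. So the wild point is $(1;1)_1$ or $(1)_{t_1}$, and (d) applies. In the first case $1/t_2+1/t_3>1/2$, whence $(t_2,t_3)=(3,3)$ or $(3,5)$. By (c) and (d), $m=3$ or $(k,M)=(1,15)$, respectively.

In the second case $S=C_2$, and $\mu<1$ reads
\[
 \frac1{2t_1}+\frac1{t_2}+\frac1{t_3}>\frac12 .
\]
For $t_1=1$ we obtain row 2. Let $t_1>1$. If $t_2\ge5$, then $t_1=3$ and $(t_2,t_3)=(5,5)$ or $(5,7)$, against (c). Thus $t_2=3$, and the inequality becomes $3/t_1+6/t_3>1$.
\begin{itemize}
\item If $3\mid M$, then $t_1=k\ge5$ and $t_3=kd$ with $d\mid M$, so $k<3+6/d$. Hence $d=1$, $k\in\{5,7\}$ and $M=3$.
\item If $k=3$, we obtain row 3.
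\item If $3\mid k$ and $k\ge9$, then $(t_1,t_3)$ is $(k,kM)$, $(k/3,kM)$ or $(k,kM/3)$. The last two require $9\nmid k$, hence $k\ge15$. The inequality becomes $k<3+6/M$, $k<9+6/M$ or $k<3+18/M$, respectively. Only the third has a solution, namely $(k,M)=(15,1)$.
\end{itemize}

All the data found satisfy (a)--(d), once the $S_j$ are chosen to generate $S$ when $h=0$. So they occur, and \eqref{eq:genus} gives their genera.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
We need $\mu<1/2$, which always holds in row 1. In row 2 it means $1/(kd)+1/(kd')>1/2$, which gives $C_6$, $D_6$ and $D_{30}$. In row 4 it means $k<1+4/M$, and in row 5 it means $k<1+1/M$. All other rows have $\mu\ge1/2$. In Table~\ref{tab:sporadic}, only the groups of order eight in genus two qualify.
\end{proof}

\begin{proposition}\label{prop:equations}
The curves of Theorem~\ref{thm:index} are the following, where $\gamma,\gamma_i,v_j\in K$.
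\begin{enumerate}
\item In rows 1--9 and in Table~\ref{tab:sporadic}, $K(\YY)=K(v)$ and $K(\ZZ)=K(z)$ with $z=v^2+v$. The first listed point is $z=\infty$, and the others are distinct points $z_j=v_j^2+v_j$. Let $\nu\equiv1\pmod k$ and $\nu\equiv-1\pmod M$. Then $K(\XX)=K(\WW)(y)$, where
\[
 y^m=\prod_{j\ge2}(v+v_j)^{r_j}(v+v_j+1)^{\nu r_j},\qquad
 \gcd(r_j,m)=\frac m{t_j},\quad\gcd\Bigl(\sum r_j,k\Bigr)=\frac k{t_1}.
\]
If $|S|=2$, then $\WW=\YY$. If $|S|=4$, then $\WW$ is given by
\[
 w^2+w=ezv+\gamma_1z+\gamma_2z^3+\gamma_3/(z+z_2),
\]
with $e=0$ for $V_4$ and $e=1$ for $C_4$. Here $\gamma_2\ne0$ exactly when $(1;5)$ occurs, and the last term is present exactly when $(0;1)$ occurs. If $e=\gamma_2=0$, the first sequence is $(1)$ for $\gamma_1\in\FF_2$ and $(1;1)$ otherwise. If $|S|=8$, then $\WW$ is given by
\[
 \wp(w_1,w_2)=(\gamma z,\ ezv+\gamma_1z+\gamma_2z^3),\qquad\gamma\notin\FF_2,
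\]
with $e=0,\gamma,\gamma+1$ for $C_4\times C_2$, $D_8$, $Q_8$, respectively. Here $u_2=5$ if $\gamma_2\ne0$; $u_2=2$ if $\gamma_2=0$ and $e=\gamma^2$; and $u_2=3$ otherwise.
\item In rows 10--15, $\YY$ is an elliptic curve with origin $O$ over $z=\infty$. Its equation is $v^2+v=z^3$ in rows 10--11, $v^2+v=z+\gamma/z$ in rows 12--14, and $v^2+zv=z^3+\gamma$ in row 15, with $\gamma\ne0$. The curve $\XX$ is the compositum of an \'etale cyclic cover of $\YY$ and a ramified cyclic cover, as follows.
\[
\begin{array}{lll}
\toprule
\text{row}&\text{\'etale degree}&\text{ramified cover}\\
\midrule
10,\ 13&2^a&y^M=f\\
11&M&w^2+w=\gamma_1z,\quad\gamma_1\ne0\\
12&n&y^k=z\\
14&M&\text{character }\chi_0+\langle\gamma_1z\rangle,\quad\gamma_1\notin\FF_2\\
15&2^ak&y^M=z\\
\bottomrule
\end{array}
\]
Here $\chi_0$ is an unramified character of order $2^a$. The function $f$ has order $M$ modulo $M$th powers, and its divisor is congruent to $\frac Md\bigl((P)-(-P)\bigr)$ modulo $M$, for a point $P$ with $2P\ne O$.
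\end{enumerate}
\end{proposition}
\begin{proof}
(1) The cover $\YY\to\ZZ$ has one branch point, with break one, so it is $v^2+v=z$. The Kummer class of degree $m$ on $\YY$ is determined by its divisor modulo $m$, on which $\tau$ acts as $\nu$. This gives the equation for $y$.

We apply \eqref{eq:types} to $K(v)/K(z)$, for which $\varepsilon=\langle z\rangle$. The characters of type $V_4$ lie in $\sB$, and those of type $C_4$ form $\langle zv\rangle+\sB$. If $|S|=8$, then $\chi_1=\langle\gamma z\rangle$ with $\gamma\notin\FF_2$, and $\cores\langle\gamma z,ezv\rangle=\langle(\gamma+e)z\rangle$. So the dihedral and quaternion halves of $\chi_1$ form the cosets $\langle\gamma z,ezv\rangle+\sB$ with $e=\gamma$ and $e=\gamma+1$. The invariant halves form the cosets of $\langle\gamma z,0\rangle$ and $\langle(\gamma+1)z,0\rangle$.

The remaining element of $\sB$ comes from a function of $z$ with polar terms of odd order, supported at the wild points. By \eqref{eq:res}, its pole at infinity has order at most three, and order three gives conductor five. Finally,
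\[
 \partial(\gamma z,ezv)=\bigl((\gamma^2+e)z+ev\bigr)\,dz,
\]
and Lemma~\ref{lem:witt} gives the stated values of $u_2$.

(2) In rows 10--14 the equation of $\YY$ is read off from the $b_j$, and $\tau=-1$. The covers called \'etale are unramified according to the data. Conversely, an \'etale cyclic cover of $\YY$ is an isogeny, so it is dihedral over $\ZZ$. Rows 10--13 now follow from \eqref{eq:model} and \eqref{eq:kummer}, and from \eqref{eq:res} in row 11.

In row 14, let $\chi$ be the character of $\WW\to\YY$. Then $2\chi$ is unramified. As $\YY$ is ordinary, $2\chi=2\chi_0$ with $\chi_0$ unramified of order $2^a$. Both $\chi$ and $\chi_0$ are killed by $\cores$, so $\chi-\chi_0\in\sB$. This difference ramifies only over $z=\infty$, with conductor one, so it equals $\langle\gamma_1z\rangle$ with $\gamma_1\notin\FF_2$.

In row 15, $\tau$ is the translation by the point $T$ of order two. Every \'etale cover of $\YY$ is abelian over $\ZZ$, with cyclic Sylow $2$-subgroup. Choose the origin above $Q_1$. Since $\Jac(\YY)[M]^-=0$, the class of $f_2$ is determined by its divisor. It is therefore a power of the class of $z$, whose divisor is $2(T)-2(O)$.

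The same computations show that each listed curve has the stated group and datum.
\end{proof}

Different values of the parameters may define isomorphic curves, and $H$ need not be the full automorphism group.

\section{Spectrum of genera and minimum genus}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
We may take $[H:G]=2$. The datum $h=2$, $r=0$ satisfies (a)--(d) and has genus $|H|+1$. Starting from it, the conditions are preserved by three operations. Increasing $h$ by one adds $|S|m$ to the genus. Adding two tame points of index $m$, if $m>1$, adds $|S|(m-1)$. Adding a point with $S_j=S$, $t_j=1$, $b=1$, $u_1=5$ and $u_{i+1}=2u_i+1$ adds $m(|S|-1+s)/2$. The last number is odd, because $s=1$ if $|S|=2$ and $s\equiv3\pmod4$ otherwise. The increments have greatest common divisor one, so all large genera occur.

\emph{Suppose that $S$ is not quaternion.} If $S\setminus G$ contains an involution, the datum $h=1$, $(1)_1$ satisfies (a)--(d) and has $\mu=1$. Otherwise $S$ is cyclic, and we obtain $\mu\le1$ from Theorem~\ref{thm:cyclic}(I) if $M=1$, and from row 15 if $M>1$. Therefore $g_0(H)$ is the least genus with which $H$ appears in Tables~\ref{tab:families} and~\ref{tab:sporadic}, and it is $1+|H|/2$ if $H$ does not appear.

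The exceptional groups in the statement are read off directly. For the other groups in the tables, comparison of the listed genera selects row 1 if $S=C_2$ and $k>1$; row 4 if $S=V_4$; row 15 if $S$ is cyclic of order at least four; and row 14 or 12 if $S$ is dihedral of order at least eight, according as $k=1$ or $k>1$.

There remains $H=D_{2M}$ with $M>1$. Row 2 with $d'=M$ improves on rows 10, 13 and 15. So we must maximize $e+e'$, where $e=M/d$ and $e'=M/d'$ are coprime proper divisors of $M$, say $e\ge e'$. For $e'=1$ the maximum is $M/\ell+1$. If $e'>1$, then $\ell\le e'<\sqrt M$, and
\[
 e+e'\le M/e'+e'\le M/\ell+\ell .
\]
This bound is attained if $M\ne\ell$ and $\ell^2\nmid M$. Let $\ell^2\mid M$ and $e'>1$, so that $M>\ell^2(\ell+1)$. Then $e+e'\le M/\ell^2+\ell$ if $e'=\ell$, and $e+e'\le M/(\ell+1)+\ell+1$ if $e'>\ell$. Neither bound exceeds $M/\ell+1$. This gives the two formulas for $D_{2M}$.

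\emph{Suppose that $S$ is quaternion.} We have already obtained $\mu=2$, so consider an action with $\mu<2$. A subgroup $S_j\not\le\Phi(S)$ contains an element of order four, and then $\delta_j\ge2$ by Lemma~\ref{lem:small}. If there are $r'$ such points, then $\mu\ge2(h+r'-1)$, so $h+r'\le1$. By (b), $h=0$ and, say, $S_1=S$. In particular $\sum\delta_j<4$.

Let $|S|=2^{c+1}\ge16$. Then $u_i\ge2^i-1$. If $c\ge4$, or if $c=3$ and $b_1\ge3$, we get $s_1>3|S|$ and $\delta_1\ge4$, which is impossible. Thus $c=3$, $b_1=1$, $s_1\ge43$ and $\delta_1\ge29/8$. There is no room for another branch point, so $m=1$ by (c) and (d). The datum $(1;1,3,7)_1$ has $s_1=43$ and gives $g_0(Q_{16})=14$.

Let $S=Q_8$ and $m>1$; the case $m=1$ is in Table~\ref{tab:sporadic}. The datum $(1;1,2)_k,\ m$ satisfies (a)--(d). By \eqref{eq:onewild} it has
\[
 \mu=\frac98-\frac1{8k}-\frac1m,\qquad g=\frac{M(9k-1)}2-3 .
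\]
Three branch points would give $\mu\ge4/3$. If $b_1\ge3$, then $u_2\ge6$, so $s_1\ge25$ and $\delta_1\ge4$. Hence a minimal action has $b_1=1$ and $r\le2$. Conditions (c) and (d) force $r=2$, $t_1=k$ and $t_2=m$. Since $s_1\ge9$ and $\delta_2\ge1-1/m$, the value above is the minimum.
\end{proof}

\section{Odd characteristic}\label{sec:odd}

We close with the counterpart of Theorem~\ref{thm:all} when $K$ has odd characteristic $p$. It is simpler, because the Sylow $p$-subgroup $P$ of $H$ is cyclic and normal. We prove only the criterion, and do not derive tables from it. If $P=1$, the data are those of characteristic zero \cite[Expos\'e~XIII]{SGA1}, so let $P\ne1$.

Write $H=P\rtimes R$. Put $\kappa=1$ if $P$ is central and $\kappa=-1$ otherwise. The stabilizers over $Q_j$ are conjugate to $P_j\rtimes T_j$, with $P_j\le P$ and $T_j\le R$ cyclic. Let $u_{j,1}<u_{j,2}<\cdots$ be the $\log_p|P_j|$ upper breaks of $\XX/(G\cap R)\to\XX/G$ over $Q_j$. Let $r'$ be the number of indices $j$ with $T_j\not\le G$.

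\begin{theorem}\label{thm:odd}
Such data occur, with quotient of genus $h$, if and only if the following conditions hold.
\begin{enumerate}
\item[\textup{(i)}] $R$ has generators $\alpha_1,\beta_1,\dots,\alpha_h,\beta_h,\sigma_1,\dots,\sigma_r$ with $\prod[\alpha_i,\beta_i]\prod\sigma_j=1$ and $\langle\sigma_j\rangle$ conjugate to $T_j$.
\item[\textup{(ii)}] $p\nmid u_{j,1}$, and $u_{j,i+1}$ is either $pu_{j,i}$ or a larger integer prime to $p$. If $T_j\not\le G$, then $(-1)^{u_{j,i}}=\kappa$ for all $i$.
\item[\textup{(iii)}] If no $P_j$ equals $P$, then $h>0$ when $\kappa=1$, and $2h+r'>2$ when $\kappa=-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
An $H$-cover of $\ZZ$ is the compositum of an $R$-cover and a cyclic cover of its quotient $\YY$ by $G\cap R$. The character $\chi$ of the second cover has order $|P|$ and satisfies $\tau\chi=\kappa\chi$, and every such pair gives an $H$-cover. By \cite[Expos\'e~XIII]{SGA1}, the $R$-cover exists exactly when (i) holds, for any choice of $(\ZZ,Q_1,\dots,Q_r)$.

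Put $A=\mathbb Z/|P|$. Since $H^2(\YY,A)=0$, the sequence
\[
 0\to H^1(\YY,A)\to H^1(K(\YY),A)\to\textstyle\bigoplus_{y\in\YY}H^1(K(\YY)_y,A)\to0
\]
is exact. As $p$ is odd, it stays exact on $\kappa$-eigenspaces. If $T_j\le G$, the local character at one point over $Q_j$ is arbitrary. Otherwise choose a parameter with $\tau\pi=-\pi$. Every local character is uniquely a sum of characters $\langle\gamma\pi^{-l},0,\dots,0\rangle$, with $p\nmid l$ and $e$ zeros, each pair $(l,e)$ occurring at most once. Such a term has conductor $p^el$ and eigenvalue $(-1)^l$. So the possible breaks are those in (ii), in agreement with Obus and Pries \cite{OP}.

If some $P_j=P$, then $\chi$ automatically has order $|P|$. Otherwise $(|P|/p)\chi$ must be a nonzero unramified character in the $\kappa$-eigenspace. Then $\Jac(\ZZ)\ne0$ if $\kappa=1$, and the Prym variety of $\YY\to\ZZ$ is nonzero if $\kappa=-1$. This is (iii). Conversely, if (iii) holds and $\YY$ is ordinary, the $\kappa$-eigenspace of $H^1(\YY,A)$ is free of positive rank over $A$. Adding one of its elements to $\chi$ gives a character of order $|P|$.

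It remains to choose $\ZZ$ so that it and all its double covers branched only at marked points are ordinary. We use the usual degeneration argument, adding marked points if stability requires it. Smooth over $K[[t]]$ a stable pointed curve whose normalization consists of lines with three special points each. A double cover of the geometric generic fiber specializes to an admissible double cover. All its components are rational, because a tame double cover of a line has an even number of branch points. So the Jacobians concerned have toric reduction and are ordinary. Ordinarity is an open condition, and the double covers form a finite cover of the moduli space of pointed curves. The required pointed curves therefore form a nonempty open set, which has a $K$-point.
\end{proof}

\end{document}
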